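\documentclass{elsart}
\usepackage{amsmath,amssymb}

\begin{document}
\begin{frontmatter}

\title{Bounding the Number of Boxes Folded from One Polygon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that there is an absolute bound on the number of incongruent
boxes into which one polygon can be folded. The bound is $10^{150}$,
with no restriction on the polygon or on the creases. More generally,
a polygon has at most $n^{O(n)}$ foldings into convex polyhedra that
have at most $n$ vertices, none of total angle $\pi$.
\end{abstract}

\end{frontmatter}

\section{Introduction}
\label{sec:intro}

It has been known since 1999 that one polygon can be a net of two
different boxes~\cite{waterloo,do}. Whether there is any limit to this
has remained open: is there, for every $k$, a polygon that folds into
$k$ incongruent boxes?

Most work on the question has been constructive. Mitani and
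Uehara~\cite{mu} found infinitely many polygons that fold into two
boxes, and Shirakawa and Uehara~\cite{su} found polygons that fold
into three. In 2026 a three-box net of area $106$
appeared~\cite{area106}, followed by polyominoes that fold into four
and into five boxes~\cite{five}. If flat boxes of volume zero are
admitted, then there is no limit, as Abel et al.~\cite{abel} showed
with a long strip.

In the other direction, Demaine, Demaine, Lubiw and
O'Rourke~\cite{ddlo} counted the combinatorial types of foldings of a
polygon into convex polyhedra. When the cut tree has a fixed number of
leaves, their bound is polynomial in the number of sides of the
polygon. To our knowledge, no bound on the number of boxes that is
independent of the polygon was known.

We prove (Theorem~\ref{thm:boxes}) that no polygon folds into
$10^{150}$ incongruent boxes of positive volume, so the answer to the
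question is no. This follows from a statement about all convex
polyhedra (Theorem~\ref{thm:general}): once the points at which a
straight side is folded onto itself are fixed, a polygon has at most
$n^{O(n)}$ foldings with at most $n$ vertices.

Our proof involves staircases, as does the unfolding of Manhattan Towers by Damian,
Flatland and O'Rourke~\cite{dfo}. There a strip that spirals around a
box unrolls into a staircase, and the parts that the strip meets are
handled recursively. In our setting, if a long part of the boundary can be glued in two
slightly different ways, then it must be a periodic staircase, and the
two gluings differ as two windings of a spiral do. Convexity forces
each gluing to continue until one of the staircases ends, which pins
down where it stops. We peel off this part and recurse on what
remains. The periodicity argument rests on the lemma of Fine and
Wilf~\cite{fw}. Periodicity of boundary words plays a similar role in
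the study of polyomino tilings, for example by Langerman and
Winslow~\cite{lw}.

\section{Definitions}
\label{sec:defs}

A \emph{polygon} $P$ is a flat disk bounded by finitely many segments,
with all interior angles strictly between $0$ and $2\pi$. It need not
embed in the plane, so nets that touch or overlap themselves are
included. Angles equal to $2\pi$ are dealt with in
Sec.~\ref{sec:boxes}.

A \emph{folding} of $P$ glues the boundary to itself, preserving
length, so that the result is isometric to the surface of a convex
polyhedron $Q$. Doubly covered convex polygons count as polyhedra. Two
foldings are the same if they identify the same boundary points. We
use two standard facts~\cite{ddlo,do}:
\begin{enumerate}
\item The image of the boundary is a finite tree that contains every
vertex of $Q$.
\item The folding determines $Q$ up to congruence (Alexandrov's
uniqueness theorem).
\end{enumerate}
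The total angle around a point of $Q$ is less than $2\pi$ at a vertex
and equal to $2\pi$ elsewhere.

Parametrize the boundary of $P$ by arc length, periodically with
period $L$, and let $\alpha(x)$ be the interior angle at $x$. Thus
$\alpha(x)=\pi$ except at the vertices of $P$. A \emph{fold point} of
a folding is a point $x$ with $\alpha(x)=\pi$ that becomes a leaf of
the tree. It produces a vertex of $Q$ of total angle $\pi$.

Fix a finite set $\Phi$ of boundary points, possibly empty. Until
Sec.~\ref{sec:boxes} we consider only foldings whose set of fold
points is exactly $\Phi$. Define
\[
\tau(x)=\pi-\alpha(x)\quad (x\notin\Phi),
\qquad\qquad \tau(x)=1\quad (x\in\Phi).
\]
So $\tau$ records the turns of the boundary, with an artificial
nonzero value at each fold point.

\section{Gluing Tree}
\label{sec:tree}

The \emph{nodes} of the tree are the vertices of $Q$ and the points of
degree at least three. Its \emph{edges} are the paths between
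consecutive nodes; they need not be straight. Every leaf is a vertex
of $Q$, since its total angle is a single value $\alpha(x)<2\pi$. If
$Q$ has at most $n$ vertices, there are therefore at most $n-2$ points
of degree three or more, and the number $E$ of edges is at most
$2n-3$.

A boundary point that maps to a node is a \emph{corner} of that node.
List the corners in $[0,L)$ as $c_1<\dots<c_{2E}$, and put
$c_{k+2E}=c_k+L$. The open intervals $(c_k,c_{k+1})$ are the
\emph{arcs}. Each edge is the image of two arcs of equal length,
traversed in opposite directions, so they are glued by a map
$x\mapsto s-x$. The resulting pairing of the $2E$ arcs is the
\emph{type} of the folding. It is noncrossing, so the number of types
with $E$ edges is at most the Catalan number $C_E$.

Convexity enters the proof through the following lemma. It says that
an edge continues for exactly as long as its two sides fit together.

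\begin{lem}
\label{lem:ends}
Let the arc $I$ be glued by $x\mapsto s-x$. Then
$\tau(x)+\tau(s-x)=0$ for every $x\in I$, and
$\tau(x)+\tau(s-x)\neq0$ at both endpoints of $I$.
\end{lem}
\begin{pf}
Put $y=s-x$. If $x\in I$, then $x$ and $y$ are the only preimages of a
point of total angle $2\pi$, and neither is in $\Phi$. Hence
$\tau(x)+\tau(y)=0$.

Now let $x$ be an endpoint of $I$, so that $x$ and $y$ are corners of
a node $v$. If $v$ is a leaf, then $x$ and $y$ are the same boundary
point, and $\tau(x)\ne0$ because either $\alpha(x)\neq\pi$ or
$x\in\Phi$. Otherwise $x$ and $y$ are distinct and not in $\Phi$. If
$v$ has degree two, it is a vertex of $Q$. If it has larger degree, a
third corner contributes a positive angle. In both cases
$\alpha(x)+\alpha(y)<2\pi$, so $\tau(x)+\tau(y)>0$.
\end{pf}

A \emph{family} is a finite set of foldings of $P$ of the same type.
Its members share one abstract tree, so we may speak of the same node,
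edge or corner in all of them. A superscript $i$ denotes the value of
a quantity in member $i$, and the quantity is \emph{constant} if it
does not depend on $i$. Two nodes are \emph{tied} if some corner of
one and some corner of the other have constant difference.

\begin{lem}
\label{lem:ties}
If the ties connect all the nodes and some corner is constant, then
the family has only one member.
\end{lem}
\begin{pf}
Choose a spanning tree of the graph of ties. It has $E$ ties. The
difference of two corners in $[0,L)$ is the total length of the arcs
between them, so each tie gives a linear equation, with integer
coefficients, that the $E$ edge lengths satisfy in every member. The
arcs in question trace a walk in the gluing tree between the two tied
nodes. Hence the coefficient of an edge is odd exactly when that edge
lies on the path joining the two nodes.

We claim that the $E\times E$ coefficient matrix is nonsingular modulo
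$2$. Let $\lambda$ be a vector in its kernel modulo $2$. Label each
node by the sum of $\lambda$ along the path to it from a fixed root.
Tied nodes get equal labels, so all labels are equal, and $\lambda=0$.

The determinant is therefore odd, and in particular nonzero, so all
edge lengths are constant. Since one corner is constant, all corners
are. The corners and the type determine the folding.
\end{pf}

It remains to split an arbitrary family into boundedly many classes
that satisfy the hypothesis of Lemma~\ref{lem:ties}.

\section{Staircases}
\label{sec:staircases}

A \emph{word} is a function $w\colon\mathbb{R}\to\mathbb{R}$ that is
nonzero at only finitely many points of each bounded interval. For
example, $\tau$ is a word. A \emph{period} of a word $u$ is any real
$h$ with $u(x+h)=u(x)$ for all $x$, and $u$ is \emph{periodic} if it
has a positive period.

A \emph{staircase} of $w$ is a pair $(u,R)$, where $u$ is a periodic
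word and $R$ is an open interval on which $w=u$. A straight side is a
staircase with $u=0$, for which every real number is a period. A
sequence of points $(a^i)$ \emph{slides} on $(u,R)$ if all $a^i$ lie
in $R$ and all differences $a^i-a^j$ are periods of $u$. The sequence
is \emph{steady} in $w$ if it is constant or slides on some staircase
of $w$. A steady sequence stays steady when we pass to a subfamily.

These definitions can be pictured with a spiral like that of~\cite{dfo}.
Take a strip whose upper and lower sides are translates of one
staircase. Gluing the upper side to the lower with some offset winds
the strip around a tube, and changing the offset by one step winds it
around a different tube. The point glued to a given boundary point
then slides along the staircase.

We need the following form of the Fine--Wilf lemma~\cite{fw}.

\begin{lem}
\label{lem:fw}
If words $u$ and $u'$ have positive periods $p$ and $p'$, and they
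agree on a closed interval of length $p+p'$, then $u=u'$.
\end{lem}
\begin{pf}
Let the interval be $[0,p+p']$. For $x\in[0,p]$ we have
$u(x+p')=u'(x+p')=u'(x)=u(x)$. Both $u(x+p')$ and $u(x)$ have period
$p$, so they are equal everywhere. Thus $u$ and $u'$ both have period
$p'$, and they agree on an interval of that length.
\end{pf}

\section{Peeling the Gluing Tree}
\label{sec:peeling}

We peel the edges one at a time, longest first, splitting the family
into boundedly many classes at each step. Throughout this section
$M=4E$.

\subsection{Recursion Structure}
\label{sec:recursion}

Suppose that the same set of edges has been peeled in every member of
a family. A \emph{gap} is the closed interval spanned by a maximal run
of consecutive unpeeled arcs. Its two endpoints are corners of peeled
edges.

A gap may move from one member to the next, so we view it through a
\emph{chart}. A chart consists of a word $w$ and a shift $t^i$ for
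each member. Writing the gap as $[a^i+t^i,\,b^i+t^i]$, we require:
\begin{enumerate}
\item[(C1)] $\tau(x+t^i)=w(x)$ for all $x\in[a^i,b^i]$.
\item[(C2)] The sequences $(a^i)$ and $(b^i)$ are steady in $w$.
\item[(C3)] Either all $t^i$ are $0$, or $t^i$ differs by a constant
from some corner of a peeled edge.
\end{enumerate}
The recursion maintains a chart for every gap. Before any edge has
been peeled, we use $[0,2L]$ as the only gap, with $w=\tau$ and
$t^i=0$. This interval contains the $2E$ arcs between $c_1$ and
$c_{2E+1}$.

In Secs.~\ref{sec:align}--\ref{sec:follow}, $e$ is an edge that is a
longest unpeeled edge in every member, and $\ell^i$ is its length.
Every gap has length at most $M\ell^i$, because it consists of at most
$2E$ unpeeled arcs. For the initial gap the same bound follows from
$L\le2E\ell^i$.

The two arcs of $e$ lie in gaps $G$ and $G'$, with chart words $w$ and
$w'$. If $G=G'$, we use one chart for both. In chart coordinates, let
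the first arc be $I^i$, glued to the second by $x\mapsto s^i-x$. Call
$x$ a \emph{match} for member $i$ if $w(x)+w'(s^i-x)=0$, and a
\emph{mismatch} otherwise. Lemma~\ref{lem:ends} and (C1) give
\begin{equation}
\label{eq:max}
\mbox{$I^i$ is an open interval of matches whose endpoints are
mismatches.}
\end{equation}
In particular, if $s^i=s^j$ and $I^i$ meets $I^j$, then $I^i=I^j$.

We say that $e$ is \emph{settled} if, in chart coordinates, the four
endpoints of its arcs are steady, and at each end of $e$ at least one
of the two glued endpoints is constant. Our goal is to split the
family into classes in which $e$ is settled.

\subsection{Aligning a Gap}
\label{sec:align}

\begin{lem}
\label{lem:align}
The family can be split into at most four classes, in each of which a
given gap has a chart whose intervals $[a^i,b^i]$ share a point.
\end{lem}
\begin{pf}
Suppose that no five of the intervals are pairwise disjoint. Then four
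points suffice to pierce them all: take the leftmost right endpoint,
discard the intervals containing it, and repeat. These points give the
classes.

Otherwise, number five disjoint intervals $1,\dots,5$ from left to
right. Neither endpoint sequence is constant, so $(a^i)$ slides on a
staircase $(u,R)$ and $(b^i)$ slides on a staircase $(u',R')$. Both
$R$ and $R'$ contain $[a^2,b^4]$. The length of this interval is at
least $(a^3-a^2)+(b^4-b^3)$, the sum of a positive period of $u$ and a
positive period of $u'$. Lemma~\ref{lem:fw} gives $u=u'$. Hence $w=u$
on the interval $R\cup R'$, which contains every $[a^i,b^i]$.

Replace $w$ by $u$, and $t^i$ by $t^i+a^i-a^1$. The gap becomes
$[a^1,\,b^i-a^i+a^1]$. Since $a^i-a^1$ is a period of $u$, (C1) still
holds. The left endpoint is constant and the right endpoint slides on
$(u,\mathbb{R})$, so (C2) holds. The new shift differs by the constant
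$a^1$ from the true left endpoint $a^i+t^i$ of the gap, so (C3) holds.
All the new intervals contain $a^1$.
\end{pf}

Applying the lemma to $G$ and to $G'$ gives at most $16$ classes. From
now on we work within one of them. Let $o$ and $o'$ be points, in
chart coordinates, that lie in $G$ and $G'$ in every member.

\subsection{Finding the Staircases}
\label{sec:find}

We say that $e$ \emph{runs on staircases} in a class if there are
staircases $(u,R)$ of $w$ and $(u',R')$ of $w'$, and positive periods
$p$ of $u$ and $p'$ of $u'$, with the following property. In each
member, $I^i$ contains a closed interval $J^i$ of length $p+p'$ such
that
\[
J^i\subset R \qquad\mbox{and}\qquad s^i-J^i\subset R'.
\]

\begin{lem}
\label{lem:find}
The family can be split into at most
$2560M^2\lceil\log_2 16M\rceil+4$ classes, in each of which $e$ is
settled or runs on staircases.
\end{lem}
\begin{pf}
Let member $1$ have the smallest value of $\ell^i$. We define at most
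five \emph{thresholds}. One is $\ell^1$. For each of the four
endpoints of $G$ and $G'$ that is not constant, consider the members
in which it differs from its value in member $1$. Among them choose a
\emph{witness} $j$ with the smallest $\ell^j$, and make $\ell^j$ a
threshold.

Call member $i$ \emph{near} if $\theta\le\ell^i<16M\theta$ for some
threshold $\theta$, and \emph{far} otherwise.

\medskip\noindent\textbf{Near members.}
Split these into at most $5\lceil\log_2 16M\rceil$ groups, each of
which satisfies $\ell\le\ell^i<2\ell$ for some $\ell$. Within a group,
the left endpoint of $I^i$ is less than $2M\ell$ from $o$, and $s^i$
is less than $4M\ell$ from $o+o'$. Divide these two ranges into
half-open cells of length $\ell/4$, and classify the members by the
two cells that they occupy. This gives at most $16M\cdot32M=512M^2$
classes per group.

In such a class all the arcs $I^i$ contain a common open interval $J$
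of length $3\ell/4$, and any two values of $s^i$ differ by less than
$\ell/4$. If $s^i$ is constant, then $I^i$ is constant
by~(\ref{eq:max}), and $e$ is settled.

Otherwise choose members $j$ and $k$ with $h=s^k-s^j>0$. Whenever $x$
and $x+h$ both lie in $J$,
\[
w(x+h)=-w'(s^k-x-h)=-w'(s^j-x)=w(x).
\]
So $w$ agrees on $J$ with a word $u$ of period $h$. Consequently $w'$
agrees on $s^j-J$ with the word $u'(y)=-u(s^j-y)$, which also has
period $h$. Take $R=J$, $R'=s^j-J$ and $p=p'=h$. For every member $i$
of the class, the interval $R\cap(s^i-R')$ lies in $I^i$ and has
length greater than $\ell/2>2h$. It therefore contains a suitable
$J^i$, and $e$ runs on staircases.

\medskip\noindent\textbf{Far members.}
Let $i$ be far, and let $\theta$ be the largest threshold not
exceeding $\ell^i$. Then $\ell^i\ge16M\theta$. Put
\[
Z=[o-M\theta,\,o+M\theta],\qquad Z'=[o'-M\theta,\,o'+M\theta].
\]
In every member $j$ with $\ell^j\le\theta$, including member $1$, the
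gap $G$ lies in $Z$ and the gap $G'$ lies in $Z'$.

Remove $Z$ and $s^i-Z'$ from $I^i$. At most three open intervals
remain, of total length at least $12M\theta$. One of them, call it
$N$, has length at least $4M\theta$. It lies on one side of $Z$, and
$s^i-N$ lies on one side of $Z'$. Classify the far members into four
classes by these two sides.

Suppose that $N$ lies to the right of $Z$; the other side is
symmetric. Let $b$ denote the right endpoint of $G$. Then
$b^i>o+M\theta\ge b^1$, so $b$ is not constant and slides on a
staircase $(u,R)$. We have $N\subset[b^1,b^i]\subset R$. The witness
$j$ for $b$ satisfies $\ell^j\le\ell^i$, and hence $\ell^j\le\theta$.
Both $b^1$ and $b^j$ thus lie in $[o,o+M\theta]$, so $p=|b^j-b^1|$ is
a positive period of $u$ with $p\le M\theta$.

In the same way, $s^i-N\subset R'$ for the staircase $(u',R')$ on
which one endpoint of $G'$ slides, and the witness for that endpoint
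gives a positive period $p'\le M\theta$ of $u'$. The two staircases
and the two periods depend only on the class. Since $N$ is longer than
$p+p'$, it contains a suitable $J^i$, and $e$ runs on staircases.
\end{pf}

\subsection{Following the Staircases}
\label{sec:follow}

The next lemma shows that a spiral cannot stop partway along its two
staircases.

\begin{lem}
\label{lem:follow}
A class in which $e$ runs on staircases can be split into at most six
classes in which $e$ is settled.
\end{lem}
\begin{pf}
Enlarge $R$ and $R'$ to maximal open intervals on which $w=u$ and
$w'=u'$. The function $w-u$ is a word, so $w\ne u$ at each finite
endpoint of $R$. Likewise $w'\neq u'$ at each finite endpoint of $R'$.

On $J^i$ we have $u(x)=-u'(s^i-x)$. By Lemma~\ref{lem:fw} this holds
for all real $x$. Hence $u$ and $u'$ have the same periods, and every
difference $s^i-s^j$ is one of them. It also follows that every point
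of
\[
D^i=R\cap(s^i-R')
\]
is a match. The interval $D^i$ meets $I^i$, so $D^i\subset I^i$
by~(\ref{eq:max}). In particular $D^i$ is bounded.

There is at most one value of $s$ for which $R$ and $s-R'$ have the
same finite left endpoint, and at most one for which they have the
same finite right endpoint. For each such $s$, put the members with
$s^i=s$ in a class of their own. Their arcs all contain the same
nonempty interval $D^i$, so the arcs are equal and $e$ is settled.

In every other member, each endpoint $x$ of $D^i$ is an endpoint of
one of $R$ and $s^i-R'$, and is interior to the other. Thus exactly
one of the equalities $w(x)=u(x)$ and $w'(s^i-x)=u'(s^i-x)$ fails,
and $x$ is a mismatch. Hence $I^i=D^i$.

Split these members into four classes, according to which of the two
intervals supplies each endpoint of $D^i$. If $R$ supplies the
endpoint $x$, then $x$ is constant, and its partner $s^i-x$ slides on
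$(u',R')$. If $s^i-R'$ supplies it, then the partner is constant, and
$x$ slides on $(u,R)$. So $e$ is settled in each class.
\end{pf}

\subsection{Peeling Algorithm}
\label{sec:algorithm}

The following procedure combines these steps. It is first called on an
arbitrary family, with no edge peeled and with the initial chart of
Sec.~\ref{sec:recursion}.

\medskip
\hrule\smallskip
\noindent\texttt{Algorithm PEEL($F$)}
\smallskip\hrule
\begin{enumerate}
\item If every edge has been peeled, report $F$ and exit.
\item Split $F$ according to which unpeeled edge $e$ is longest,
resolving equal lengths by a fixed order of the edges.
\item In each class, align the gaps that contain the arcs of $e$
(\S\ref{sec:align}).
\item Split further until $e$ is settled in every class
(\S\S\ref{sec:find}--\ref{sec:follow}).
\item For each resulting class $F'$, peel $e$, let each new gap
inherit the chart of the gap that contained it, and call
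\texttt{PEEL($F'$)}.
\end{enumerate}
\hrule
\medskip

Steps 2--4 produce at most
\[
B(E)=E\cdot16\cdot\bigl(2560M^2\lceil\log_2 16M\rceil+4\bigr)\cdot6
\]
classes, so at most $B(E)^E$ classes are reported in all.

\begin{thm}
\label{thm:peel}
Every class reported by \texttt{PEEL} consists of a single folding.
\end{thm}
\begin{pf}
We first check that the inherited charts are valid. Conditions (C1)
and (C3) pass to subintervals and to subfamilies. Each endpoint of a
new gap is either an old endpoint or an endpoint of an arc of the
settled edge $e$, so (C2) holds. After the first peel, one gap runs
past $L$ and ends at a corner of $e$ translated by $L$. This endpoint
is steady too, because the chart word $\tau$ has period $L$.

Now consider a reported class. Call a node \emph{grounded} if it has a
constant corner. Any two grounded nodes are tied. When an edge is
peeled it is settled, so each of its end nodes has a corner of the
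form $x+t^i$ with $x$ constant. By (C3), that node is either grounded
or tied to an end node of an edge peeled earlier. In particular, both
end nodes of the first edge are grounded.

By induction on the order of peeling, ties connect every node to a
grounded node. So the ties connect all the nodes and some corner is
constant, and Lemma~\ref{lem:ties} applies.
\end{pf}

\section{Convex Polyhedra and Boxes}
\label{sec:boxes}

Define
\[
K(n)=\sum_{E=1}^{2n-3}C_E\,B(E)^E .
\]
Since $C_E\le4^E$ and $B(E)=O(E^3\log 2E)$, we have $K(n)=n^{O(n)}$.

\begin{thm}
\label{thm:general}
Let $P$ be a polygon and let $\Phi$ be a finite set of boundary
points. At most $K(n)$ foldings of $P$ into convex polyhedra with at
most $n$ vertices have $\Phi$ as their set of fold points. In
particular, $P$ has at most $K(n)$ foldings into convex polyhedra that
have at most $n$ vertices, none of total angle $\pi$.
\end{thm}
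\begin{pf}
Take any finite set of such foldings and divide it into families by
type. By Theorem~\ref{thm:peel}, a family with $E$ edges has at most
$B(E)^E$ members. So the set has at most $K(n)$ elements, and the
first statement follows. The second is the case $\Phi=\emptyset$.
\end{pf}

The condition on fold points cannot be dropped. A rectangle can be
rolled into a cylinder, and each end can then be zipped shut between
any two opposite points. This gives a continuum of foldings with four
vertices. The flat boxes of~\cite{abel} escape the bound in the same
way, since all their vertices have total angle $\pi$.

Nets of boxes are sometimes allowed to have slits, that is, interior
angles of $2\pi$. These add no foldings. Nothing else can be glued to
the tip of a slit, so it is a leaf in every folding. Its two sides
then remain glued at least until one of them reaches a vertex of the
polygon, because two straight points already contribute $2\pi$. We may
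therefore close this part of the slit in advance, which lowers the
number of vertices of the polygon. Repeating this, we either remove
all angles of $2\pi$, or create a larger angle, in which case there is
no folding at all.

A box of positive volume has eight vertices, each of total angle
$3\pi/2$, and incongruent boxes come from different foldings. For
$n=8$ we have $E\le13$ and $M\le52$, so
\[
B(E)\le 1248\,(2560\cdot52^2\cdot10+4)<10^{11}.
\]
Also $C_1+\dots+C_{13}=1{,}033{,}411<10^7$. Hence
$K(8)<10^7\cdot10^{143}$, which proves our main result.

\begin{thm}
\label{thm:boxes}
Every polygon, with or without slits, folds into fewer than $10^{150}$
pairwise incongruent boxes of positive volume.
\end{thm}

\section{Conclusion}

We have shown that the number of boxes sharing a net is bounded by a
constant. The polygon need not be a polyomino, and the creases need
not follow a grid. The same constant applies to all convex polyhedra
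with at most eight vertices and no vertex of total angle $\pi$.

We have not tried to optimize the bound, and it is surely far from the
truth. The largest number of boxes that fold from one polygon is at
least five~\cite{five}, and its exact value remains open. Our argument
uses only the number of vertices of a box and the absence of fold
points. Using its right angles and the equality of its opposite faces
seems the natural way to narrow the gap.

\end{document}
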